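\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\fin}{\hfill$\Box$}
\title{Exponential penalizations of the Brownian spider: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Résumé :} Nous donnons une preuve courte des théorèmes de Najnudel sur
l'araignée brownienne pondérée par $\exp(\alpha_{N_t}X_t+\gamma L_t)$. Elle ne
demande aucun équivalent de la constante de normalisation, et une seule
construction trajectorielle fournit tous les processus limites.

\textbf{Abstract:} Najnudel proved that Walsh's Brownian motion, weighted by
$\exp(\alpha_{N_t}X_t+\gamma L_t)$, has a limit law as $t\to\infty$, and he
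described that law. We give a short proof of both results, for all values of the
parameters. Convergence reduces to the comparison of two elementary functions
that do not depend on $t$, so no asymptotic equivalent of the normalizing
constant is needed. All the limit processes come from one formula,
$X=S-B+(S-\ee)^+$, where $B$ is a Brownian motion with drift, $S$ is its running
maximum and $\ee$ is an independent exponential variable.

\textbf{Keywords:} Brownian spider, penalization, local time, Pitman's
transform.\\
\textbf{AMS classification:} 60J65, 60B10, 60J55.

\section{The problem and the main results}

To penalize a process is to reweight its law by a functional of the path up to
time $t$, and then to let $t$ tend to infinity. B.~Roynette, P.~Vallois and
M.~Yor did this in [10] for Brownian motion and exponential functions of its
position and maximum. J.~Najnudel ([3], published in revised form as [4])
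extended their result to the Brownian spider of [1] and [12], with one parameter
for each ray.

His proof is the only one we know for the spider. It finds equivalents of the
partition function in seven regimes, and obtains a domination from nine further
cases. It then studies the limit laws one at a time, by means of bridges,
optional stopping and the Brownian meander. Our aim is to reach the same theorems
without these steps.

Let $\mu=(\mu_k)_{k\in E}$ be a probability on a finite set $E$, with all
$\mu_k>0$. Glue at their origin half-lines indexed by $E$. On the space of
continuous paths in this star, let $A_t=(X_t,N_t)$ be the canonical process, where
$X_t$ is the distance to the origin and $N_t$ is the ray. Let $(\F_t)$ be its
filtration, and let
$L_t=\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t
\mathbf 1_{X_v\le\varepsilon}\,dv$ be its local time at the origin.

Under the law $\W_{x,k}$ of the spider started at $(x,k)$, the process $X$ is a
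reflected Brownian motion started at $x$, and $N=k$ until $X$ vanishes. Given $X$,
the later excursions are placed on independent rays of law $\mu$ (see [1]). We
call the ray of an excursion its \emph{label}, and we write $\W$ for the law of the
spider started at the origin. For $\alpha\in\mathbf R^E$ and $\gamma\in\mathbf R$,
set
$$
Z_t=\W\big[e^{\alpha_{N_t}X_t+\gamma L_t}\big],\qquad
\W^{(t)}=Z_t^{-1}\,e^{\alpha_{N_t}X_t+\gamma L_t}\cdot\W .
$$
The limit is expressed in terms of
$$
\ab=\max_k\alpha_k,\qquad J=\{k:\alpha_k=\ab\},\qquad
\rho=\max(0,\gamma,\ab),\qquad \kappa=\rho-\gamma\ge0,
$$
and of the probability $\pi$ on $E$ given by
\begin{equation}\label{pi}
\pi=\mu(\,\cdot\mid J)\ \text{ if }\max(\gamma,\ab)\ge0,\qquad
\pi_k=\mu_k\,\frac{|\gamma|/\alpha_k^2+\sum_m\mu_m/|\alpha_m|}
{\sum_m\mu_m(|\alpha_m|+|\gamma|)/\alpha_m^2}\ \text{ otherwise.}
\end{equation}
Reading $\sinh(ax)/a$ as $x$ when $a=0$, we put
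$$
h(x,k)=e^{-\rho x}+\kappa\,\frac{\pi_k}{\mu_k}\,\frac{\sinh(\rho x)}{\rho},
\qquad M_s=e^{\gamma L_s-\rho^2s/2}\,h(A_s),
$$
with $h=1$ at the origin. This formula covers the five rows of the table of
densities in [3, Section 3].

\textbf{Theorem 1 (Najnudel):} \emph{There is a probability $\W^{(\infty)}$ on
$\F_\infty$ such that, for all $s\ge0$ and $\Gamma\in\F_s$,
$$\lim_{t\to\infty}\W^{(t)}(\Gamma)=\W^{(\infty)}(\Gamma)=\W[\mathbf 1_\Gamma M_s].$$
In particular $M$ is a $\W$-martingale and, since $M_s>0$, the measures
$\W^{(\infty)}$ and $\W$ are equivalent on $\F_s$.}

\textbf{Theorem 2 (Najnudel):} \emph{The following descriptions hold under
$\W^{(\infty)}$.}

\emph{(a) If $\gamma>0$ and $\gamma\ge\ab$, then $X$ has the law of $S-B$, where
$B$ is a Brownian motion with drift $\gamma$ and $S$ is its running maximum.
Equivalently, $X$ is the modulus of a bang-bang process of parameter $\gamma$.
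Given $X$, the labels are independent with law $\mu$.}

\emph{(b) If $\ab>0$ and $\ab>\gamma$, the law of $X$ has density
$\frac{\ab-\gamma}{\ab}e^{\gamma L_\infty}$ with respect to that of the modulus of
a Brownian motion with drift $\ab$. Given $X$, the labels are independent. The
last, unbounded, excursion has a label of law $\mu(\,\cdot\mid J)$, and the others
have labels of law $\mu$.}

\emph{(c) If $\gamma=0$ and $\ab\le0$, then $\W^{(\infty)}=\W$.}

\emph{(d) If $\gamma<0$ and $\ab\le0$, then $A$ is a spider run until its local
time reaches an exponential level of rate $|\gamma|$, followed by a
three-dimensional Bessel process started at $0$ on a ray of law $\pi$. The spider,
the level, the Bessel process and the ray are independent.}

We use three textbook facts. Under $\PP^\rho$, let $B$ be a Brownian motion with
drift $\rho$ started at $0$. Write $\PP=\PP^0$, $S_t=\max_{v\le t}B_v$ and
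$R=2S-B$.

\textbf{(L)} \emph{Lévy--Skorokhod} [7, Chapter VI, \S2]. The law of $(X,L)$ under
$\W_{x,k}$ is that of $(x\vee S-B,\,(S-x)^+)$ under $\PP$.

\textbf{(P)} \emph{Pitman} ([6]; [7, Chapter VI, \S3]). Under $\PP$, $R$ is a
three-dimensional Bessel process started at $0$ and, given $(R_v)_{v\le t}$, $S_t$
is uniform on $[0,R_t]$. In particular, $(S_t,R_t)$ has density
$\sqrt{2/(\pi t^3)}\;re^{-r^2/2t}$ on $\{(j,r):0<j<r\}$. (Remark 2 recalls how (P)
follows from the reflection principle.)

\textbf{(CM)} \emph{Cameron--Martin.} On $\sigma(B_v,v\le t)$, we have
$\PP^\rho=e^{\rho B_t-\rho^2t/2}\cdot\PP$.

Section 2 shows that $h$ is the limit of a ratio of partition functions. Section 3
builds a process whose law has densities $M_s$, and deduces Theorem 1. Section 4
reads Theorem 2 off that construction.

\section{Study of the ratio
$\W_{x,k}[\exp(\alpha_{N_t}X_t+\gamma L_t)]/Z_t$}

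Write $Z_t(x,k)=\W_{x,k}[e^{\alpha_{N_t}X_t+\gamma L_t}]$ and
$c=|\gamma|+\max_m|\alpha_m|$.

\textbf{Proposition 1:} \emph{For all $x\ge0$, $k\in E$ and $t>0$, we have
$Z_t(x,k)/Z_t\le e^{cx}/\mu_k$. Moreover, $Z_t(x,k)/Z_t\to h(x,k)$ as
$t\to\infty$.}

\textbf{Proof:} Let $f(y)=\sum_m\mu_me^{\alpha_my}$. In the representation (L), the
origin has been reached by time $t$ exactly when $S_t\ge x$. Averaging over the
label therefore gives
\begin{equation}\label{Z}
Z_t(x,k)=\E\big[e^{\gamma(S_t-x)}f(S_t-B_t);\,S_t\ge x\big]
+\E\big[e^{\alpha_k(x-B_t)};\,S_t<x\big].
\end{equation}
Since $e^{\alpha_ky}\le f(y)/\mu_k$, this is at most
$\mu_k^{-1}\E[e^{\gamma(S_t-x)^+}f(x\vee S_t-B_t)]$. Replacing $x$ by $0$ moves
each of $(S_t-x)^+$ and $x\vee S_t$ by at most $x$, and turns the last expectation
into $Z_t$. This proves the bound.

For the limit, insert the density of $(S_t,R_t)$ in \eqref{Z}, with $S_t=j$ and
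$B_t=2j-r$, and integrate over $j$. We obtain
\begin{equation}\label{ratio}
\frac{Z_t(x,k)}{Z_t}=
\frac{\int_0^\infty H(r)\,re^{-r^2/2t}\,dr}{\int_0^\infty G(r)\,re^{-r^2/2t}\,dr},
\end{equation}
where
$$
G(r)=\int_0^re^{\gamma l}f(r-l)\,dl,\qquad
H(r)=G\big((r-x)^+\big)+\frac12\int_{|r-x|}^{r+x}e^{\alpha_ky}\,dy .
$$
The two terms of $H$ come from the substitutions $l=j-x$ and $y=x+r-2j$. Neither
$G$ nor $H$ depends on $t$.

\textbf{Suppose $\max(\gamma,\ab)<0$:} By monotone convergence, \eqref{ratio} tends
to $\int rH/\int rG$, the integrals being over $(0,\infty)$. Since $G$ is a mixture
of convolutions of two exponentials,
$$
\int G=\sum_m\frac{\mu_m}{|\alpha_m||\gamma|},\qquad
\int rG=\sum_m\mu_m\frac{|\alpha_m|+|\gamma|}{\alpha_m^2\gamma^2}.
$$
The condition $|r-x|<y<r+x$ is symmetric in $r$ and $y$, and
$\frac12\int_{|y-x|}^{y+x}r\,dr=xy$. Hence
$$
\int rH=\int(r+x)G+\int_0^\infty xy\,e^{\alpha_ky}\,dy
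=\int rG+x\Big(\int G+\frac1{\alpha_k^2}\Big).
$$
By \eqref{pi}, the limit is $1+|\gamma|x\,\pi_k/\mu_k=h(x,k)$.

\textbf{Suppose $\max(\gamma,\ab)\ge0$:} Now $\kappa=(\ab-\gamma)^+$. We have
$\int G=\int e^{\gamma l}dl\cdot\int f=\infty$, so the denominator of
\eqref{ratio} tends to infinity, while a bounded range of $r$ contributes a
bounded amount to either integral. It is thus enough to show that $h(x,k)$ is the
limit, as $r\to\infty$, of
\begin{equation}\label{HG}
\frac{H(r)}{G(r)}=\frac{G(r-x)}{G(r)}
+\frac{e^{\alpha_kr}}{G(r)}\,\frac{\sinh(\alpha_kx)}{\alpha_k}\qquad(r>x).
\end{equation}
The function $g(y)=e^{-\ab y}f(y)$ lies between $\mu(J)$ and $1$ for $y\ge0$, and
tends to $\mu(J)$ at infinity. Therefore
$$
e^{-\ab r}G(r)=\int_0^re^{(\gamma-\ab)l}g(r-l)\,dl\ \longrightarrow\
\mu(J)/\kappa\in(0,\infty],
$$
and so $e^{\alpha_mr}/G(r)\to\kappa\pi_m/\mu_m$ for every $m$. Summing against
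$\mu$ gives $f/G\to\kappa$. Since $G'=\gamma G+f$, it follows that
$(\log G)'\to\gamma+\kappa=\rho$, whence $G(r-x)/G(r)\to e^{-\rho x}$. Finally,
$\alpha_k=\rho$ whenever $\kappa\pi_k\ne0$. Thus \eqref{HG} tends to
$h(x,k)$.\fin

\section{Construction of the measure $\W^{(\infty)}$ and proof of convergence}

Under $\PP^\rho$, let $\ee$ be an exponential variable of rate $\kappa$,
independent of $B$, with $\ee=\infty$ if $\kappa=0$. Put
\begin{equation}\label{constr}
\tilde L=S\wedge\ee,\qquad \tilde X=R-\tilde L=S-B+(S-\ee)^+ .
\end{equation}
Given $(B,\ee)$, label the excursions of $\tilde X$ independently, using the law
$\mu$ for those of finite duration and the law $\pi$ for the unbounded one, if
there is one. This produces a continuous path $\tilde A$ in the star. We
\emph{define} $\W^{(\infty)}$ to be its law.

\textbf{Proposition 2:} \emph{For every $s>0$, the law of $(\tilde A,\tilde L)$ on
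$[0,s]$ is that of $(A,L)$ under $M_s\cdot\W$. In particular $\W[M_s]=1$, and
$\tilde L$ is the local time of $\tilde X$.}

\textbf{Proof:} All paths are restricted to $[0,s]$. With $I_v=\min_{[v,s]}R$, we
have
\begin{equation}\label{inv}
S_v=S_s\wedge I_v\qquad(v\le s).
\end{equation}
Indeed, $I_v\ge S_v$ because $R\ge S$. If $S_s>S_v$, there is a first time
$w\in[v,s]$ at which $B_w=S_v$; then $R_w=S_v$, so that $I_v=S_v$.

For $0\le l\le R_s$, let $\Psi_l$ be the pair of paths $(R-l\wedge I,\ l\wedge I)$.
It depends only on $l$ and $(R_v)_{v\le s}$, and it ends at $(R_s-l,\,l)$. By
\eqref{inv},
$$
(S-B,S)=\Psi_{S_s},\qquad(\tilde X,\tilde L)=\Psi_{S_s\wedge\ee}.
$$
So, for every measurable $\Phi\ge0$, (L) and (P) give
\begin{equation}\label{unif}
\W[\Phi(X,L)]=\E\Big[\frac1{R_s}\int_0^{R_s}\Phi(\Psi_l)\,dl\Big].
\end{equation}
Almost surely $S_s\ne\ee$. On $\{S_s<\ee\}$ we have
$(\tilde X,\tilde L)=(S-B,S)$, so by (CM) and (L),
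\begin{align}
\E^\rho\big[\Phi(\tilde X,\tilde L);\,S_s<\ee\big]
&=\E\big[\Phi(S-B,S)\,e^{\rho B_s-\rho^2s/2}\,e^{-\kappa S_s}\big]\notag\\
&=\W\big[\Phi(X,L)\,e^{\gamma L_s-\rho^2s/2}\,e^{-\rho X_s}\big].\label{before}
\end{align}
On $\{S_s>\ee\}$ we have $(\tilde X,\tilde L)=\Psi_\ee$. Apply (CM), condition on
$(R_v)_{v\le s}$ using (P), and integrate over the values $l$ of $\ee$ and $j$ of
$S_s$:
\begin{align}
\E^\rho\big[\Phi(\tilde X,\tilde L);\,S_s>\ee\big]
&=e^{-\rho^2s/2}\,\E\Big[\frac1{R_s}\int_0^{R_s}\Phi(\Psi_l)\,\kappa e^{-\kappa l}
\int_l^{R_s}e^{\rho(2j-R_s)}\,dj\,dl\Big]\notag\\
&=\W\Big[\Phi(X,L)\,e^{\gamma L_s-\rho^2s/2}\,
\kappa\,\frac{\sinh(\rho X_s)}{\rho}\Big].\label{after}
\end{align}
The last step uses \eqref{unif} and the value $e^{\rho l}\sinh(\rho(R_s-l))/\rho$
of the inner integral.

It remains to add the labels. On $\{S_s<\ee\}$, the process $\tilde X$ vanishes
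again after $s$, because $B$ has drift $\rho\ge0$ and so reaches every level in
$(S_s,\ee)$. All the excursions meeting $[0,s]$ are then labelled as under $\W$.
On $\{S_s>\ee\}$, we have $\tilde X_v\ge S_s-\ee>0$ for all $v\ge s$. The labels
are again as under $\W$, except that the excursion in progress at time $s$ has a
label of law $\pi$ instead of $\mu$. Thus, for functionals of the labelled path,
the density in \eqref{before} is unchanged, and the density in \eqref{after} is
multiplied by $\pi_{N_s}/\mu_{N_s}$. The sum of the two is $M_s$.\fin

\textbf{Proof of Theorem 1:} The case $s=0$ is trivial, so fix $s>0$. By the
Markov property, the density of $\W^{(s+t)}$ with respect to $\W$ on $\F_s$ is
$D_t/\W[D_t]$, where
$$D_t=e^{\gamma L_s}\,Z_t(A_s)/Z_t .$$
By Proposition 1, $D_t\to e^{\rho^2s/2}M_s$ as $t\to\infty$, and
$D_t\le e^{c(X_s+L_s)}/\min_k\mu_k$. This bound is integrable, since $X_s+L_s$ has
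the law of $R_s$. So the convergence holds in $L^1(\W)$. As $\W[M_s]=1$, we get
$\W[D_t]\to e^{\rho^2s/2}$, and hence $D_t/\W[D_t]\to M_s$ in $L^1(\W)$. By
Proposition 2, this says that $\W^{(t)}\to\W^{(\infty)}$ in total variation on
$\F_s$.\fin

\section{Description of the process under $\W^{(\infty)}$}

We prove Theorem 2 by specializing \eqref{constr}.

\textbf{Cases (a) and (c): $\gamma\ge\max(0,\ab)$}

Here $\rho=\gamma$ and $\ee=\infty$. Thus $\tilde X=S-B$, every excursion has
finite duration, and every label has law $\mu$. For $\gamma=0$ this is the spider,
by (L).

For $\gamma>0$, the link with the bang-bang process is known [2], and we recall the
reason. That process solves $dY=-\gamma\,\mathrm{sgn}(Y)\,dt+d\beta$ with $Y_0=0$,
where $\beta$ is a Brownian motion. Tanaka's formula gives $|Y|=\ell-B$, where
$\ell$ is the local time of $Y$ at $0$ and
$B_t=\gamma t-\int_0^t\mathrm{sgn}(Y)\,d\beta$ is a Brownian motion with drift
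$\gamma$. Skorokhod's lemma then gives $\ell=S$.

\textbf{Case (b): $\ab>\max(0,\gamma)$}

Here $\rho=\ab$, $\kappa=\ab-\gamma>0$ and $\pi=\mu(\,\cdot\mid J)$, so the labels
are as stated. Suppose first that $\gamma=0$. Averaging $M_s$ over the label $N_s$
shows that the law of $\tilde X$ on $[0,s]$ has density
$$e^{-\rho^2s/2}\big(e^{-\rho X_s}+\sinh(\rho X_s)\big)=e^{-\rho^2s/2}\cosh(\rho X_s)$$
with respect to reflected Brownian motion. By (CM) and the symmetry $B\mapsto-B$ of
$\PP$, the law of $|B|$ under $\PP^\rho$ has the same density. The two laws are
therefore equal.

Passing from $\gamma=0$ to any $\gamma<\ab$ changes only the rate of $\ee$ in
\eqref{constr}, from $\ab$ to $\ab-\gamma$. This multiplies the law of $(B,\ee)$ by
$\frac{\ab-\gamma}{\ab}e^{\gamma\ee}$. By Proposition 2, $\ee=\tilde L_\infty$ is
the total local time of $\tilde X$, and (b) follows.

\textbf{Case (d): $\gamma<0$ and $\ab\le0$}

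Here $\rho=0$ and $\kappa=|\gamma|$. Let $\tau$ be the time at which $B$ first hits
$\ee$. On $[0,\tau]$ we have $(\tilde X,\tilde L)=(S-B,S)$, so $\tilde A$ is a
spider run until its local time reaches $\ee$. By the strong Markov property,
$B'=B_{\tau+\cdot}-\ee$ is a Brownian motion independent of $\ee$ and of the path
up to $\tau$. If $S'$ is its running maximum, then
$\tilde X_{\tau+\cdot}=2S'-B'$, which by (P) is a three-dimensional Bessel process
started at $0$. This is the unbounded excursion, so it carries an independent label
of law $\pi$. Theorem 2 is proved.\fin

\textbf{Remark 1 (sources of the ideas):} Pitman's theorem has been used in this
subject from the start. It serves in [10] for exponential weights, in what amounts
to the case of one ray. The lemma in [3, Section 2] makes $X_t/(X_t+L_t)$ uniform,
and its author notes the link with Pitman's theorem. H.~Panzo [5] also uses (P) to
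compute equivalents of the partition function of [10], region by region. For one
ray, $M$ is a martingale of Azéma--Yor or Kennedy type; these martingales, and the
path decomposition in (d), are studied in [9]. The fact that $X+L$ remains a Bessel
process after a penalization by local time is shown in [11], and it is the closest
antecedent of \eqref{constr}. The inversion formula \eqref{inv} is classical (see
[6], [8]), and changing a drifted Brownian path at an independent exponential level
goes back to D.~Williams [13].

The present proof differs in two respects. First, \eqref{ratio} is written with the
Pitman transform of the \emph{driving} Brownian motion. The Gaussian factor is then
the same for every starting point, and it never has to be estimated. Second,
\eqref{constr} and Proposition 2 treat all the parameters together. They give at
once the existence of the limit measure on the path space, the martingale property
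of $M$, the limit of $Z_{s+t}/Z_t$ and the description of the paths.

\textbf{Remark 2 (on the use of Pitman's theorem):} Fact (P) itself takes only a
few lines, by the method of [8]. Let $p$ be the density of $B_t$ under $\PP$. By
the reflection principle, the Markov process $(S,R)$ moves in time $t$ from $(a,r)$
to $(j,r')$ according to the law
$$
-2p'(r+r'-2a)\,\mathbf 1_{a<j<r'}\,dj\,dr'
+\big(p(r'-r)-p(r+r'-2a)\big)\,\mathbf 1_{a<r'}\,\delta_a(dj)\,dr' .
$$
For $a=r=0$, this is the density stated in (P). For $r>0$ and $a$ uniform on
$[0,r]$, integration over $a$ gives
$r^{-1}\big(p(r'-r)-p(r'+r)\big)\mathbf 1_{0<j<r'}\,dj\,dr'$. In both cases $r'$
follows the transition kernel of the three-dimensional Bessel process and, given
$r'$, $j$ is uniform on $[0,r']$. Induction over finite sets of times, followed by
the monotone class theorem, yields (P).

\section*{Bibliography}

[1] M. Barlow, J. Pitman, M. Yor: On Walsh's Brownian motions, Séminaire de
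Probabilités XXIII, 275--293 (1989)

[2] A. S. Cherny, A. N. Shiryaev: Some distributional properties of a Brownian
motion with a drift and an extension of P. Lévy's theorem, Theory Probab. Appl.
\textbf{44}, 412--418 (1999)

[3] J. Najnudel: Pénalisations de l'araignée brownienne, arXiv:math/0506329 (2005)

[4] J. Najnudel: Pénalisations de l'araignée brownienne, Ann. Inst. Fourier
\textbf{57}, 1063--1093 (2007); arXiv:math/0610564

[5] H. Panzo: Scaled penalization of Brownian motion with drift and the Brownian
ascent, arXiv:1803.04157 (2018)

[6] J. Pitman: One-dimensional Brownian motion and the three-dimensional Bessel
process, Adv. Appl. Probab. \textbf{7}, 511--526 (1975)

[7] D. Revuz, M. Yor: Continuous Martingales and Brownian Motion, third edition,
Springer (1999)

[8] L. C. G. Rogers, J. Pitman: Markov functions, Ann. Probab. \textbf{9},
573--582 (1981)

[9] B. Roynette, P. Vallois, M. Yor: Limiting laws associated with Brownian motion
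perturbed by its maximum, minimum and local time, II, Studia Sci. Math. Hungar.
\textbf{43} (2006); arXiv:math/0510575

[10] B. Roynette, P. Vallois, M. Yor: Limiting laws for long Brownian bridges
perturbed by their one-sided maximum, III, Period. Math. Hungar. \textbf{50}
(2005); arXiv:math/0511102

[11] B. Roynette, P. Vallois, M. Yor: Some extensions of Pitman's and Ray--Knight's
theorems for penalized Brownian motions and their local times, IV, Studia Sci.
Math. Hungar. \textbf{44} (2007)

[12] J. B. Walsh: A diffusion with a discontinuous local time, Astérisque
\textbf{52--53}, 37--45 (1978)

[13] D. Williams: Path decomposition and continuity of local time for
one-dimensional diffusions, I, Proc. London Math. Soc. (3) \textbf{28}, 738--768
(1974)

\end{document}
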